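\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,theorem}
\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{nothing}[theorem]{}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\nobreak\hfill$\square$\bigskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\At}{\tilde{A}}
\newcommand{\et}{\tilde{e}}
\newcommand{\Ct}{\tilde{\mathsf{C}}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\scrX}{\mathscr{X}}
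\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Dih}{\mathrm{Dih}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{A Product Formula for the Ghost Algebra of the Double Burnside Algebra\footnote{{\bf MR Subject Classification:} 19A22, 20D30, 20J06. {\bf Keywords:} double Burnside ring, ghost algebra, mark homomorphism, M\"obius function, first cohomology, inverse category, graded algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Boltje and Danz constructed a ghost algebra $\At$ for the double Burnside algebra $\QQ B(G,G)$ of a finite group $G$, and expressed its structure constants as alternating sums over a poset of pairs of subgroups. For every finite group, we factorize each structure constant into one of Bouc's deflation constants and explicit local factors, defined in terms of first cohomology groups. We determine the zeros and the signs of the local factors. If $G$ is solvable then the deflation constant equals $0$ or $1$, and we obtain the multiplication table of $\At$ in closed form. We also extend the description of $\At$ for cyclic groups to all groups with cyclic Sylow subgroups: for these, $\At$ is the graded algebra associated with a filtration of the algebra of an inverse category. No other group admits a description of this type. Finally, we exhibit a group $G$ for which $\QQ B(G,G)$ has no non-negative grading with semisimple part of degree $0$.
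\end{abstract}

\section{Introduction}

The purpose of this paper is to compute the multiplication in the ghost algebra that Boltje and Danz attached in \cite{BD2} to the double Burnside ring of a finite group, and to find out how far their description of this algebra for cyclic groups can be extended.

\smallskip
Recall that the {\it double Burnside ring} $B(G,G)$ is spanned by the classes of the finite $(G,G)$-bisets, which are multiplied by means of the tensor product. A biset $X$ is determined by its {\it marks} $|X^L|$, where $L$ runs through the set $\scrS_{G\times G}$ of subgroups of $G\times G$. The main result of \cite{BD2} is an associative multiplication $L\cdot M=\sum_N a^{L,M}_N N$ on $\At:=\QQ\scrS_{G\times G}$ for which the mark homomorphism $[X]\mapsto\sum_L|X^L|L$ is multiplicative. More generally, the numbers $a^{L,M}_N$ are defined for $L\le G\times H$, $M\le H\times K$ and $N\le G\times K$, and
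\begin{equation*}
  |(X\times_HY)^N|=\sum_{L,M}a^{L,M}_N\,|X^L|\,|Y^M|
\end{equation*}
for every $(G,H)$-biset $X$ and every $(H,K)$-biset $Y$. Left-free bisets had been treated before in \cite{BD1}.

\smallskip
By \cite[Theorem~4.2]{BD2}, the number $a^{L,M}_N$ vanishes unless the projections of $L$, $M$ and $N$ match and $N$ lies in the composition $L*M$. In the remaining cases that theorem gives an alternating sum, which involves the M\"obius function of a poset of pairs of subgroups. Up to normalization, the same numbers are structure constants of one of Knop's tensor envelopes, and Knop obtained another expression for them in \cite[Section~5]{Kn}. In our setting it is a sum of multiples of Bouc's deflation constants (cf.~\ref{noth m}), taken over subgroups of $G\times H\times K$. Both sums involve cancellation, and neither shows when $a^{L,M}_N$ is zero. Explicit descriptions of $\QQ B(G,G)$ were given for cyclic groups in \cite[Theorems~8.6 and 8.11]{BD2}, and for the symmetric group $S_3$ by Masterson and Pfeiffer in \cite{MP}.

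\smallskip
Our starting point is the group $W$ of all $(g,h,k)$ with $(g,h)\in L$, $(h,k)\in M$ and $(g,k)\in N$. One has $a^{L,M}_N=0$ unless $W$ maps onto each of $L$, $M$ and $N$. If it does, let $D$ be the kernel of $W\to N$, and let $D/E$ be the largest quotient of $D$ that is a semisimple $W$-module. We prove, for arbitrary finite groups, that
\begin{equation*}
  a^{L,M}_N=\frac{|D|}{|H|}\cdot m_{W,E}\cdot\prod_A F_A\,,
\end{equation*}
cf.~Theorem~\ref{thm product}. Here $m_{W,E}$ is a single deflation constant, $A$ runs through the isomorphism types of simple summands of $D/E$, and $F_A$ is given by an explicit formula in terms of the relative position of the three subspaces $H^1(L,A)$, $H^1(M,A)$ and $H^1(N,A)$ of $H^1(W,A)$. With one small exception this formula is free of cancellation. This leads to a necessary and sufficient condition for $a^{L,M}_N\neq0$, and to the sign of $a^{L,M}_N$, cf.~Theorem~\ref{thm support}.

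\smallskip
If $D$ is solvable then $m_{W,E}$ is $1$ or $0$, according to whether $D$ is nilpotent or not, so that no M\"obius function is left in the formula. In general $m_{W,E}$ can be expressed through the deflation constants of chief factors of a subgroup of $H$. We do not evaluate these for non-abelian chief factors. They are themselves, up to a trivial factor, special cases of the numbers $a^{L,M}_N$, cf.~Example~\ref{ex constants}(c). The idea of splitting a M\"obius sum along chief factors goes back to Gasch\"utz, cf.~\cite{Ga}, and was developed for arbitrary groups by Detomi and Lucchini in \cite{DL}. The additional difficulty here is that three quotients of $W$ have to be controlled at once.

\smallskip
We then turn to the algebra $\At$ as a whole. For cyclic $G$ it is, by \cite{BD2}, the algebra of an inverse category $\Ct$, and hence a product of matrix rings over group algebras. This fails for all other groups, because $\At$ is then not semisimple. We show that if the Sylow subgroups of $G$ are cyclic then $\At$ is the graded algebra associated with an explicit filtration of $\QQ\Ct$, cf.~Theorem~\ref{thm graded}. It follows that $\QQ B(G,G)$ has Loewy length $2r+1$, where $r$ is the number of prime divisors of $|[G,G]|$. The hypothesis cannot be weakened: for no other group is $\At$ a twisted algebra of $\Ct$ compatibly with the objects, even if the twisting may take the value $0$, cf.~Theorem~\ref{thm converse}. One might still hope that $\QQ B(G,G)$ always has a non-negative grading with semisimple part of degree $0$, as its left-free subalgebra does by \cite{BD1}. Theorem~\ref{thm no grading} shows that this is false.

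\smallskip
The paper is organized as follows. Section~\ref{sec prelim} collects notation and known results. In Section~\ref{sec subspaces} we study the polynomial whose values are the factors $F_A$, and in Section~\ref{sec factor} we prove the product formula. Section~\ref{sec Z} deals with groups with cyclic Sylow subgroups, and Section~\ref{sec no grading} contains the counterexample. All groups in this paper are finite.

\section{Preliminaries}\label{sec prelim}

Throughout this section, $G$, $H$, $K$ and $W$ denote groups.

\begin{nothing}\label{noth subgroups}{\bf Subgroups and M\"obius functions.}\;
(a)\, We write $\scrS_G$ for the lattice of subgroups of $G$, and $\mu$ for its M\"obius function. We will use Weisner's theorem, cf.~\cite[Corollary~3.9.3]{St}: if $c\neq\hat1$ and $y$ are elements of a finite lattice then $\sum_{x\wedge c=y}\mu(x,\hat1)=0$. Dually, $\sum_{x\vee c=y}\mu(\hat0,x)=0$ if $c\neq\hat0$.

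\smallskip
(b)\, For $L\le G\times H$, let $p_1(L)\le G$ and $p_2(L)\le H$ be the projections of $L$, and set $k_1(L):=\{g\mid(g,1)\in L\}$ and $k_2(L):=\{h\mid(1,h)\in L\}$. The group $L$ induces an isomorphism $p_2(L)/k_2(L)\to p_1(L)/k_1(L)$, and we denote the order of these quotients by $s(L)$. We call $L$ {\it subdirect} in $p_1(L)\times p_2(L)$. For $M\le H\times K$ we set
\begin{equation*}
  L*M:=\{(g,k)\mid\exists\,h\colon(g,h)\in L,\ (h,k)\in M\}\quad\text{and}\quad L^\circ:=\{(h,g)\mid(g,h)\in L\}\,.
\end{equation*}
If $p_2(L)=p_1(M)=P$ then $L*M$ is subdirect in $p_1(L)\times p_2(M)$, and $p_1(L*M)/k_1(L*M)\cong P/k_2(L)k_1(M)$, cf.~\cite[Lemma~2.7]{BD2}. For $P\le G$ and $\alpha\in\Aut(P)$ we set $\Delta_\alpha(P):=\{(\alpha(x),x)\mid x\in P\}$. We write $\Delta(P)$ if $\alpha$ is the identity, and $\Delta_g(P)$ if $\alpha$ is conjugation by $g$.
\end{nothing}

\begin{nothing}\label{noth ghost}{\bf The ghost algebra.}\;
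(a)\, For $L\le G\times H$, $M\le H\times K$ and $N\le G\times K$, one defines the rational numbers $\kappa(L,M):=|k_2(L)\cap k_1(M)|/|H|$ and
\begin{equation}\label{eqn def a}
  a^{L,M}_N:=\sum_{\substack{L'\le L,\ M'\le M\\ N\le L'*M'}}\mu(L',L)\,\mu(M',M)\,\kappa(L',M')\,.
\end{equation}
Let $R$ be a commutative ring in which the orders of the groups under consideration are invertible. Then $L\cdot M:=\sum_Na^{L,M}_NN$ defines a bilinear map $R\scrS_{G\times H}\times R\scrS_{H\times K}\to R\scrS_{G\times K}$, denoted by $\tilde*^\kappa_H$ in \cite{BD2}.

\smallskip
(b)\, The following is proved in \cite[Section~3]{BD2}. These products are associative, and the elements $\zeta(L):=\sum_{L'\le L}L'$ satisfy
\begin{equation}\label{eqn zeta}
  \zeta(L)\cdot\zeta(M)=\kappa(L,M)\,\zeta(L*M)\,.
\end{equation}
The {\it ghost algebra} $\At=R\scrS_{G\times G}$ has the identity element $|G|\zeta(\Delta(G))$, and $\et:=\sum_{g\in G}\zeta(\Delta_g(G))$ is an idempotent. The algebra $\et\At\et$ consists of the fixed points of $\At$ under $G\times G$-conjugation, and the mark homomorphism is an algebra isomorphism $RB(G,G)\to\et\At\et$.
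\end{nothing}

\begin{nothing}\label{noth m}{\bf Deflation constants.}\;
For $D\trianglelefteq W$, Bouc's {\it deflation constant} is
\begin{equation*}
  m_{W,D}:=\sum_{X\le W,\ XD=W}\frac{\mu(X,W)}{[W:X]}\,.
\end{equation*}
We need two of its properties, cf.~\cite[Propositions~5.3.1 and 5.6.4]{Bc1}.

\smallskip
(a)\, If $C\trianglelefteq W$ and $C\le D$ then $m_{W,D}=m_{W,C}\cdot m_{W/C,D/C}$.

\smallskip
(b)\, If $D$ is an abelian minimal normal subgroup with exactly $c$ complements in $W$ then $m_{W,D}=1-c/|D|$.
\end{nothing}

The next lemma is a classical property of primitive permutation groups.

\begin{lemma}\label{lem primitive}
Let $X$ be a maximal subgroup of $W$, and denote images in $\bar W:=W/\core(X)$ by bars. Let $B$ and $C$ be normal subgroups of $W$ that centralize each other and are not contained in $X$. Then $\bar B$ and $\bar C$ are minimal normal subgroups of $\bar W$, they act regularly on $W/X$, and each is the centralizer of the other in $\bar W$. In particular, if one of them is abelian then $\bar B=\bar C$.
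\end{lemma}

\begin{proof}
Every non-trivial normal subgroup of $\bar W$ is transitive on $W/X$, and the centralizer of a transitive subgroup is semiregular. Thus every non-trivial normal subgroup of $\bar W$ contained in $C_{\bar W}(\bar C)$ is regular and equal to $C_{\bar W}(\bar C)$. The same holds with $B$ in place of $C$.
\end{proof}

\section{A polynomial attached to three subspaces}\label{sec subspaces}

Throughout this section, $V_0$, $V_1$ and $V_2$ are subspaces of a finite-dimensional vector space over $\FF_q$, and $\qbin nk$ denotes the Gaussian binomial coefficient. For a subspace $X$ of dimension $k$ we set $\mu(X):=(-1)^kq^{\binom k2}$. This is the M\"obius function of the lattice of subspaces of $X$.

\begin{notation}\label{not F}
(a)\, We define the polynomial
\begin{equation*}
  F(V_0,V_1,V_2;t):=\sum_{\substack{X_1\le V_1,\ X_2\le V_2\\ (X_1+X_2)\cap V_0=0}}\mu(X_1)\,\mu(X_2)\,t^{\dim(X_1+X_2)}\,,
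\end{equation*}
which is symmetric in $V_1$ and $V_2$. For integers $k\le l$ we set $\Pi(k,l):=\prod_{k\le n<l}(1-q^nt)$.

\smallskip
(b)\, For $\{i,j,k\}=\{0,1,2\}$ we set $V_i':=V_i\cap(V_j+V_k)$, $v_i:=\dim V_i$ and $v_i':=\dim V_i'$. Further, let $z:=\dim(V_0\cap V_1\cap V_2)$, $d:=\dim(V_1\cap V_2)-z$, and $d_i:=\dim(V_0\cap V_i)-z$ for $i=1,2$. By the dimension formula, the codimension $y$ of $(V_i\cap V_j)+(V_i\cap V_k)$ in $V_i'$ does not depend on $i$. Thus
\begin{equation*}
  v_0'=z+d_1+d_2+y\,,\qquad v_1'=z+d+d_1+y\,,\qquad v_2'=z+d+d_2+y\,.
\end{equation*}
\end{notation}

\begin{proposition}\label{prop F}
One has $F(V_0,V_1,V_2;t)=\Pi(v_1',v_1)\cdot\Pi(v_2',v_2)\cdot S$, where
\begin{equation}\label{eqn S}
  S=\sum_{i=0}^{\min(d,d_1)}\sum_{j=0}^{y}c_{ij}\,(-q^zt)^{i+j}\,\Pi(z+d_2+i+j,\,v_2')
\end{equation}
and
\begin{equation*}
  c_{ij}:=q^{\binom i2+\binom j2+(d+d_1)j}\qbin di\qbin{d_1}i\qbin yj\,|\GL_i(q)|\,.
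\end{equation*}
In particular, for every subspace $B\le V_0\cap V_1\cap V_2$ one has
\begin{equation}\label{eqn shift}
  F(V_0,V_1,V_2;t)=F(V_0/B,V_1/B,V_2/B;|B|\,t)\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $C\le V$ be spaces of dimensions $c$ and $v$. Then $V$ has $q^{kc}\qbin{v-c}k$ subspaces of dimension $k$ that meet $C$ trivially, and the $q$-binomial theorem gives
\begin{equation}\label{eqn one space}
  \sum_{X\le V,\ X\cap C=0}\mu(X)\,t^{\dim X}=\Pi(c,v)\,.
\end{equation}
In the definition of $F$, fix $X_1=X$ with $X\cap V_0=0$. The space $X+X_2$ depends only on $X_2+(X\cap V_2)$. By Weisner's theorem, the sum over $X_2$ therefore vanishes unless $X\cap V_2=0$. If $X\cap V_2=0$ then $\dim(X+X_2)=\dim X+\dim X_2$, and the condition on $X_2$ reads $X_2\cap(X+V_0)=0$. Hence (\ref{eqn one space}) yields
\begin{equation}\label{eqn single}
  F(V_0,V_1,V_2;t)=\sum_{\substack{X\le V_1\\ X\cap V_0=0=X\cap V_2}}\mu(X)\,t^{\dim X}\,\Pi\bigl(\dim(V_2\cap(X+V_0)),v_2\bigr)\,.
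\end{equation}
Since $V_2\cap(X+V_0)\le V_2'$, this shows that $F(V_0,V_1,V_2;t)=\Pi(v_2',v_2)F(V_0,V_1,V_2';t)$. Replacing $V_2$ by $V_2'$ changes neither the spaces $V_i'$ nor the intersections $V_i\cap V_j$ for $i\neq j$. By symmetry we may treat $V_1$ in the same way. So we may assume that $V_1=V_1'$ and $V_2=V_2'$.

Now every $X$ in (\ref{eqn single}) lies in $V_0+V_2$, so that $\dim(V_2\cap(X+V_0))=z+d_2+\dim X$. Set $U:=(V_1\cap V_2)+(V_1\cap V_0)$. We count the spaces $X$ in (\ref{eqn single}) with $\dim(X\cap U)=i$ and $\dim X=i+j$. Modulo $V_0\cap V_1\cap V_2$, the space $U$ is the direct sum of two spaces of dimensions $d$ and $d_1$, and $X\cap U$ maps injectively onto the graph of an isomorphism between subspaces of these. This gives $q^{zi}\qbin di\qbin{d_1}i|\GL_i(q)|$ choices for $X\cap U$. Each of them extends to $X$ in $q^{j(z+d+d_1-i)}\qbin yj$ ways. Since $\binom{i+j}2=\binom i2+\binom j2+ij$, the sum (\ref{eqn single}) is equal to $S$.

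Finally, passing to the quotients by $B$ lowers $z$, $v_i$ and $v_i'$ by $\dim B$, and leaves $d$, $d_1$, $d_2$ and $y$ unchanged. This implies (\ref{eqn shift}).
\end{proof}

Only the values at $t=1$ and at $t=1/q$ will be needed.

\begin{proposition}\label{prop zeros}
Let $\theta\in\{0,1\}$. Then $F(V_0,V_1,V_2;q^{-\theta})=0$ if and only if one of the following holds:

\smallskip
{\rm (i)}\, $\min(v_0',v_i')\le\theta<v_i$ for $i=1$ or $i=2$;

\smallskip
{\rm (ii)}\, $\theta=1$, $q=2$, and $V_0'$, $V_1'$, $V_2'$ are three distinct subspaces of dimension $1$.

\smallskip\noindent
Otherwise its sign is $(-1)^{\dim(V^+/V_0)}$, where $V^+$ is the sum of $V_0$ and of those spaces $V_i$, $i=1,2$, with $v_i>\theta$.
\end{proposition}

\begin{proof}
Set $t=q^{-\theta}$. The factor $1-q^nt$ is positive for $n<\theta$, zero for $n=\theta$, and negative for $n>\theta$. Thus $\Pi(v_i',v_i)$ is positive if $v_i\le\theta$, is zero if $v_i'\le\theta<v_i$, and has sign $(-1)^{v_i-v_i'}$ if $v_i'>\theta$. To discuss $S$ we may assume, by symmetry, that $v_1'\le v_2'$.

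Suppose that $v_2'>\theta$. The summand of $S$ indexed by $(i,j)$ is zero if $z+d_2+i+j\le\theta$. Otherwise its factor $\Pi$ is a product of $d+y-i-j$ negative numbers, and the summand has sign $(-1)^{d+y}$. So there is no cancellation. The largest value of $z+d_2+i+j$ is $\min(v_0',v_2')$. Hence $S=0$ if $v_0'\le\theta$, and $S$ has sign $(-1)^{d+y}$ if $v_0'>\theta$.

Suppose that $v_2'\le\theta$. If $d+y=0$ then $S=1$. Otherwise $\theta=d+y=1$ and $z=d_1=d_2=0$. Then $S=1-1/q$ if $d=1$, and $S=1-2/q$ if $y=1$. The latter case occurs precisely when $V_0'$, $V_1'$ and $V_2'$ are distinct and of dimension $1$.

These facts prove the criterion for vanishing. They also give the sign, since $d+y+v_2-v_2'=\dim((V_0+V_2)/V_0)$ and $v_1-v_1'=\dim((V_0+V_1+V_2)/(V_0+V_2))$.
\end{proof}

\section{Factorizing the coefficient $a^{L,M}_N$}\label{sec factor}

Throughout this section, $G$, $H$ and $K$ are arbitrary groups, and we fix subgroups $L\le G\times H$, $M\le H\times K$ and $N\le G\times K$.

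\begin{definition}\label{def triangle}
We set
\begin{equation*}
  W:=\{(g,h,k)\in G\times H\times K\mid(g,h)\in L,\ (h,k)\in M,\ (g,k)\in N\}\,,
\end{equation*}
and denote the kernels of the projections of $W$ to $L$, $M$ and $N$ by $D_L$, $D_M$ and $D$, respectively. They lie in the three direct factors of $G\times H\times K$, so they centralize each other. We identify $D$ with $k_2(L)\cap k_1(M)$.

We call $(L,M,N)$ a {\it triangle} if the three projections are surjective, that is, if $L\le N*M^\circ$, $M\le L^\circ*N$ and $N\le L*M$.

For $X\le W$ we set $\nu(X):=1/[W:X]$ if $XD=W$, and $\nu(X):=0$ otherwise. For $C\trianglelefteq W$ we set
\begin{equation*}
  f(C):=\sum_{D_LC\le Y_1\le W}\ \sum_{D_MC\le Y_2\le W}\mu(Y_1,W)\,\mu(Y_2,W)\,\nu(Y_1\cap Y_2)\,.
\end{equation*}
\end{definition}

The first assertion of the next lemma is implicit in \cite[Section~5]{Kn}.

\begin{lemma}\label{lem triangle}
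If $(L,M,N)$ is not a triangle then $a^{L,M}_N=0$. If it is a triangle then $a^{L,M}_N=\kappa(L,M)f(1)$.
\end{lemma}

\begin{proof}
For $X\le W$, set $\nu_0(X):=|X\cap D|$ if $X$ maps onto $N$, and $\nu_0(X):=0$ otherwise. Let $Y_1$ and $Y_2$ denote the preimages in $W$ of $L'\le L$ and $M'\le M$. Then $Y_1\cap Y_2$ maps onto $N$ if and only if $N\le L'*M'$, and $Y_1\cap Y_2\cap D=k_2(L')\cap k_1(M')$. Thus (\ref{eqn def a}) becomes
\begin{equation*}
  |H|\,a^{L,M}_N=\sum_{L'\le L,\ M'\le M}\mu(L',L)\,\mu(M',M)\,\nu_0(Y_1\cap Y_2)\,.
\end{equation*}
If $W$ does not map onto $N$ then $\nu_0=0$. If the image $L_0$ of $W$ in $L$ is proper then the sum over $L'$ vanishes by Weisner's theorem, because $Y_1$ depends only on $L'\cap L_0$. The same applies to $M$. For a triangle, $Y_1$ and $Y_2$ run through the overgroups of $D_L$ and $D_M$, and $\nu_0=|D|\nu$.
\end{proof}

\begin{notation}\label{not FA}
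From now on let $(L,M,N)$ be a triangle. Let $E$ be the intersection of all normal subgroups $C<D$ of $W$ such that $D/C$ is an abelian chief factor of $W$, with $E:=D$ if there is none. Then $D/E$ is a semisimple $\ZZ W$-module. Let $\scrA$ be a set of representatives of the isomorphism classes of its simple summands.

Let $A\in\scrA$. Then $\End_W(A)$ is a finite field $\FF_{q}$, with $q=q_A$, and dimensions are taken over this field. We set $\theta_A:=1$ if $W$ acts trivially on $A$, and $\theta_A:=0$ otherwise. The groups $D$, $D_L$ and $D_M$ act trivially on $A$. So $A$ is a module for $N$, $L$ and $M$, and inflation identifies
\begin{equation}\label{eqn spaces}
  V_0:=H^1(N,A)\,,\qquad V_1:=H^1(L,A)\,,\qquad V_2:=H^1(M,A)
\end{equation}
with subspaces of $H^1(W,A)$. We define $F_A:=F(V_0,V_1,V_2;q_A^{-\theta_A})$, a number given explicitly by Proposition~\ref{prop F}.
\end{notation}

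\begin{theorem}\label{thm product}
For every triangle $(L,M,N)$ one has
\begin{equation*}
  a^{L,M}_N=\frac{|k_2(L)\cap k_1(M)|}{|H|}\cdot m_{W,E}\cdot\prod_{A\in\scrA}F_A\,.
\end{equation*}
\end{theorem}

The theorem follows from Lemma~\ref{lem triangle} and the next two lemmas.

\begin{lemma}\label{lem radical}
One has $f(1)=m_{W,E}\cdot f(E)$.
\end{lemma}

\begin{proof}
We equip $\QQ\scrS_W$ with the multiplication given by intersection, and extend $\nu$ linearly. For a set $\scrM$ of maximal subgroups of $W$, let $\eta(\scrM)$ be the product of the idempotents $W-X$, $X\in\scrM$. If $\scrM$ is the set of all maximal subgroups containing a given subgroup $C$ then
\begin{equation}\label{eqn crosscut}
  \eta(\scrM)=\sum_{C\le Y\le W}\mu(Y,W)\,Y\,.
\end{equation}
Indeed, for $U\le W$ consider the algebra homomorphism that maps $Y$ to $1$ if $U\le Y$, and to $0$ otherwise. It maps both sides to $1$ if $\langle U,C\rangle=W$, and to $0$ otherwise, and these homomorphisms separate the elements of $\QQ\scrS_W$.

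Let now $\scrM$ be the set of maximal subgroups that contain $D_L$ or $D_M$, and let $\scrM_1$ consist of the members of $\scrM$ that contain $E$. By (\ref{eqn crosscut}) we have $f(1)=\nu(\eta(\scrM))$ and $f(E)=\nu(\eta(\scrM_1))$. Let $\scrM_2$ be the set of all maximal subgroups of $W$ that do not contain $E$. Lemma~\ref{lem primitive} has two consequences for a maximal subgroup $X$ of $W$.

\smallskip
(i)\, If $X$ contains none of $D$, $D_L$ and $D_M$ then $\bar D_L=C_{\bar W}(\bar D)=\bar D_M$. Since $D_L$ and $D_M$ commute, $\bar D_L$ is abelian.

\smallskip
(ii)\, If $X\in\scrM_2$, and if $C\trianglelefteq W$ centralizes $D$ and is not contained in $X$, then $\bar C$ is a non-abelian minimal normal subgroup of $\bar W$. For otherwise $\bar D=\bar C$ would be an abelian chief factor, and $E\le X$.

\smallskip
By (i) and (ii) we have $\scrM_2\subseteq\scrM$, and hence $\eta(\scrM)=\eta(\scrM_2)\eta(\scrM_1)$. Write $\eta(\scrM_2)=\sum_Xc_XX$. For $E\le Y\le W$ one has $(X\cap Y)E=XE\cap Y$, and so $\nu(X\cap Y)=\nu(XE\cap Y)/[E:X\cap E]$. Therefore
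\begin{equation}\label{eqn split}
  f(1)=\sum_{X\le W}\frac{c_X}{[E:X\cap E]}\ \nu\bigl((XE)\,\eta(\scrM_1)\bigr)\,.
\end{equation}
If $XE=W$ then every maximal subgroup containing $X$ belongs to $\scrM_2$. Thus $c_X=\mu(X,W)$, by (\ref{eqn crosscut}) with $C=1$. These subgroups $X$ contribute $m_{W,E}f(E)$ to (\ref{eqn split}).

It remains to consider a subgroup $X$ with $c_X\neq0$ such that $XE$ lies in a maximal subgroup $X_0$. If $D\le X_0$ then $\nu$ vanishes on all subgroups of $XE$. If $X_0\in\scrM_1$ then $(XE)\,\eta(\scrM_1)=0$. In both cases $X$ contributes $0$, and we claim that there is no other case. Otherwise, by (i), the image of $D_L$ in $W/\core(X_0)$ is abelian and non-trivial. Let $C_0$ be the intersection of the cores of the members of $\scrM_2$. Since $c_X\neq0$, we have $C_0\le X$, and thus $C_0\le\core(X_0)$. Intersecting $D_L$ with these cores one at a time and using (ii), we obtain a normal series of $D_L/(D_L\cap C_0)$ whose non-trivial factors are non-abelian chief factors of $W$. So this group is perfect, a contradiction.
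\end{proof}

\begin{lemma}\label{lem semisimple}
One has $f(E)=\prod_{A\in\scrA}F_A$.
\end{lemma}

\begin{proof}
For $A\in\scrA$ we identify $Z^1(N,A)$, $Z^1(L,A)$ and $Z^1(M,A)$ with the spaces of cocycles $W\to A$ that vanish on $D$, $D_L$ and $D_M$, respectively. Call a family of subspaces $U_A\le Z^1(W,A)$, $A\in\scrA$, {\it admissible} if $U_A\cap Z^1(N,A)=0$ for all $A$. Let $\scrX$ be the poset of subgroups $X$ with $E\le X$ and $XD=W$. For $X\in\scrX$, the spaces $X_A$ of cocycles $W\to A$ vanishing on $X$ form an admissible family. We claim that $X\mapsto(X_A)_A$ is an anti-isomorphism from $\scrX$ onto the poset of admissible families, that its inverse takes a family to its common zero set, and that $[W:X]=\prod_A|A|^{\dim X_A}$.

Let $(U_A)_A$ be admissible. Bases of the spaces $U_A$ combine to a cocycle $\delta\colon W\to B:=\bigoplus_AA^{\dim U_A}$. As $D$ acts trivially on $B$, the restriction $\delta|_D$ is a $W$-equivariant homomorphism, and it vanishes on $E$. By admissibility, no non-zero homomorphism $B\to A$ vanishes on $\delta(D)$. Hence $\delta(D)=B$. The zero set $X$ of $\delta$ is the stabilizer of $0$ for the action $(w,b)\mapsto wb+\delta(w)$ of $W$ on $B$, in which $D$ is transitive. Thus $X\in\scrX$, $[W:X]=|B|$ and $D/(X\cap D)\cong B$. Restriction to $D$ embeds $X_A$ into $\Hom_W(B,A)$, and comparing dimensions gives $X_A=U_A$.

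Conversely, let $X\in\scrX$. Then $X\cap D\trianglelefteq W$, and $ux\mapsto u(X\cap D)$, for $u\in D$ and $x\in X$, is a cocycle with zero set $X$. It takes values in the semisimple module $D/(X\cap D)$. So $X$ is the common zero set of the spaces $X_A$, and the claim is proved.

Since $\scrX$ is closed under taking overgroups, the claim implies $\mu(X,W)=\prod_A\mu(X_A)$. It also shows that $D_L\le X$ if and only if $X_A\le Z^1(L,A)$ for all $A$, and similarly for $M$. Moreover, for $Y_1,Y_2\in\scrX$ one has $Y_1\cap Y_2\in\scrX$ if and only if the family of the sums $(Y_1)_A+(Y_2)_A$ is admissible, and then $Y_1\cap Y_2$ corresponds to this family. Altogether,
\begin{equation*}
  f(E)=\prod_{A\in\scrA}F\bigl(Z^1(N,A),Z^1(L,A),Z^1(M,A);1/|A|\bigr)\,.
\end{equation*}
The coboundaries lie in all three spaces, and there are $|A|\,q_A^{-\theta_A}$ of them. Now (\ref{eqn shift}) completes the proof.
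\end{proof}

Next we examine the factor $m_{W,E}$. Let $P:=p_2(L)$, and let $J$ be the kernel of the projection of $W$ onto $P$. Then $J$ centralizes $D$, and a subgroup of $D$ is normal in $W$ if and only if it is normal in $P$. Part~(c) below is a variant of the factorization in \cite{DL}.

\begin{proposition}\label{prop m}
{\rm (a)}\, If $D$ is nilpotent then $m_{W,E}=1$.

\smallskip
{\rm (b)}\, If $D$ has a solvable quotient that is not nilpotent then $m_{W,E}=0$.

\smallskip
{\rm (c)}\, Let $E=E_0>\dots>E_n=1$ be part of a chief series of $P$. Then
\begin{equation*}
  m_{W,E}=\prod_{i=1}^n\Bigl(m_{P/E_i,\,E_{i-1}/E_i}-\frac{c_i}{[E_{i-1}:E_i]}\Bigr)\,,
\end{equation*}
where $c_i$ is the number of maximal subgroups of $W$ that contain $E_i$, but neither $E_{i-1}$ nor $J$. If $E_{i-1}/E_i$ is abelian then $c_i=0$.
\end{proposition}

\begin{proof}
(a) Let $X$ be a maximal subgroup of $W$ with $D\not\le X$. Lemma~\ref{lem primitive}, applied in $\bar W$ to $\bar D$ and its center, shows that $\bar D$ is an abelian minimal normal subgroup. Thus $E$ lies in every maximal subgroup of $W$, and $W$ is its only supplement.

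\smallskip
(b) Let $D_\infty\le E$ be the smallest normal subgroup of $D$ with nilpotent quotient. By hypothesis it is not perfect, so $W$ has a chief factor $B=D_\infty/C$ that is a $p$-group for some prime $p$. By \ref{noth m}(a) it suffices to prove $m_{W/C,B}=0$, and we may assume that $C=1$. Then $D/B$ is nilpotent, but $D$ is not. Let $U$ be a Hall $p'$-subgroup of $D$. Then $BU\trianglelefteq W$, and $U$ does not centralize $B$. Hence the normal subgroup $C_B(U)=B\cap Z(BU)$ of $W$ is trivial. By the Frattini argument, $N_W(U)$ is a complement of $B$. Every complement $X$ normalizes $X\cap BU$, which is a conjugate of $U$. So the complements of $B$ correspond to the $|B|$ conjugates of $U$, and \ref{noth m}(b) gives $m_{W,B}=0$.

\smallskip
(c) By \ref{noth m}(a), it suffices to show that the $i$-th factor is $m_{W/E_i,E_{i-1}/E_i}$. The supplements $X\ge E_i$ of $E_{i-1}$ that contain $J$ contribute $m_{P/E_i,E_{i-1}/E_i}$ to this number. Let $X\ge E_i$ be a supplement with $J\not\le X$ and $\mu(X,W)\neq0$. By (\ref{eqn crosscut}), $X$ is an intersection of maximal subgroups, so it lies in a maximal subgroup $X_0$ with $J\not\le X_0$. Lemma~\ref{lem primitive} gives $X_0\cap E_{i-1}=\core(X_0)\cap E_{i-1}=E_i$. Hence $X=X_0$, and $X$ contributes $-1/[E_{i-1}:E_i]$. The last assertion follows from Lemma~\ref{lem primitive} and from (ii) in the proof of Lemma~\ref{lem radical}, applied to $C=J$.
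\end{proof}

Combining Lemma~\ref{lem triangle} and Theorem~\ref{thm product} with Propositions~\ref{prop zeros} and \ref{prop m}, we obtain the following theorem.

\begin{theorem}\label{thm support}
Let $L\le G\times H$, $M\le H\times K$ and $N\le G\times K$. Then $a^{L,M}_N\neq0$ if and only if the following three conditions hold:

\smallskip
{\rm (a)}\, $(L,M,N)$ is a triangle;

\smallskip
{\rm (b)}\, $m_{W,E}\neq0$;

\smallskip
{\rm (c)}\, for no $A\in\scrA$ do the spaces in (\ref{eqn spaces}) and $\theta=\theta_A$ satisfy {\rm (i)} or {\rm (ii)} of Proposition~\ref{prop zeros}.

\smallskip\noindent
In this case the sign of $a^{L,M}_N/m_{W,E}$ is the product, over $A\in\scrA$, of the signs given in Proposition~\ref{prop zeros}. If $k_2(L)\cap k_1(M)$ is solvable then {\rm (b)} may be replaced by the condition that $k_2(L)\cap k_1(M)$ is nilpotent, and then $m_{W,E}=1$.
\end{theorem}

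\begin{example}\label{ex constants}
(a)\, Let $(L,M,N)$ be a triangle of $p$-groups. If $D=1$ then $a^{L,M}_N=1/|H|$, and $L$ and $M$ are quotients of $N$. If $D\neq1$ then $\scrA=\{\FF_p\}$, and the spaces in (\ref{eqn spaces}) consist of the homomorphisms to $\FF_p$. Hence $a^{L,M}_N=0$ whenever $N$ is cyclic and one of $L$ and $M$ is not. If $W$ is elementary abelian then these are the only zeros. In fact, any two of the three spaces then span $\Hom(W,\FF_p)$, so that $V_i'=V_i$. Moreover, Case~(ii) of Proposition~\ref{prop zeros} would force $|W|=4$ and $|D\times D_L\times D_M|=8$.

\smallskip
(b)\, Case~(ii) does occur. Let $G=H=K=\mathrm{SL}_2(3)$, and let $L=M=N$ consist of all pairs of elements that agree modulo the center. Then $W\cong G\times C_2\times C_2$, $\scrA=\{\FF_2\}$, and $V_0$, $V_1$, $V_2$ are the three lines of a plane. Thus $a^{L,M}_N=0$.

\smallskip
(c)\, Let $D\trianglelefteq H$, $G=K=H/D$, $M=\{(h,hD)\mid h\in H\}$, $L=M^\circ$ and $N=\Delta(H/D)$. Then $W\cong H$ and $D_L=D_M=1$. Since the element in (\ref{eqn crosscut}) is an idempotent, $f(1)=m_{H,D}$. Hence $a^{L,M}_N=m_{H,D}/[H:D]$. So every deflation constant occurs in the multiplication table.
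\end{example}

\section{Groups with cyclic Sylow subgroups}\label{sec Z}

Throughout this section, $R$ is a commutative ring as in \ref{noth ghost}, and $\varphi$ is Euler's totient function. We begin with some facts that hold for arbitrary groups $G$, $H$ and $K$.

\begin{notation}\label{not tilde}
As in \cite[Section~8]{BD2}, for $L\le G\times H$ we let $\tilde L$ be the sum of all subgroups of $L$ that are subdirect in $p_1(L)\times p_2(L)$. These elements form a basis of $R\scrS_{G\times H}$.

For $P\le H$ we set $\iota_P:=|H|\Delta(P)\in R\scrS_{H\times H}$. By (\ref{eqn zeta}), the sum of the $\iota_P$ acts as the identity, and by Lemma~\ref{lem triangle} we have $L\cdot\iota_P=0$ unless $P=p_2(L)$. So $L\cdot\iota_{p_2(L)}=L$, and similarly on the other side. In particular, the $\iota_P$ are orthogonal idempotents, $\tilde L=\iota_{p_1(L)}\cdot\zeta(L)\cdot\iota_{p_2(L)}$, and $\tilde L\cdot\tilde M=0$ unless $p_2(L)=p_1(M)$.
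\end{notation}

Part~(a) of the next lemma is a form of one of Knop's composition formulas in \cite{Kn}; a closely related computation can be found in \cite[Section~3]{Bc2}. We give a proof in our notation.

\begin{lemma}\label{lem tilde}
Let $L\le G\times H$ and $M\le H\times K$ with $p_2(L)=p_1(M)=P$, and set $D:=k_2(L)\cap k_1(M)$.

\smallskip
{\rm (a)}\, One has
\begin{equation*}
  \tilde L\cdot\tilde M=\frac1{|H|}\sum_{\substack{X\le P\\ Xk_2(L)=P=Xk_1(M)}}\mu(X,P)\,|X\cap D|\ \bigl(L*\Delta(X)*M\bigr)^\sim\,.
\end{equation*}

{\rm (b)}\, If every $X$ in this sum satisfies $XD=P$ then $\tilde L\cdot\tilde M=\kappa(L,M)\,m_{P,D}\,\widetilde{L*M}$. This applies when one of $k_2(L)$ and $k_1(M)$ contains the other.

\smallskip
{\rm (c)}\, If $m_{P,D}=0$ then $\tilde L\cdot\tilde M=0$.
\end{lemma}

\begin{proof}
(a) We have $\iota_P=|H|\sum_{X\le P}\mu(X,P)\zeta(\Delta(X))$. So (\ref{eqn zeta}) gives
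\begin{equation*}
  \zeta(L)\cdot\iota_P\cdot\zeta(M)=\frac1{|H|}\sum_{X\le P}\mu(X,P)\,|X\cap D|\ \zeta(L*\Delta(X)*M)\,.
\end{equation*}
Multiply by $\iota_{p_1(L)}$ on the left and by $\iota_{p_2(M)}$ on the right, and note that $L*\Delta(X)*M$ is subdirect in $p_1(L)\times p_2(M)$ if and only if $Xk_2(L)=P=Xk_1(M)$.

\smallskip
(b) If $XD=P$ then $L*\Delta(X)*M=L*M$ and $|X\cap D|=|D|/[P:X]$.

\smallskip
(c) Let $I:=\{(x,xD)\mid x\in P\}\le H\times(P/D)$, so that $\tilde I=I$. Then $L=L_0*I^\circ$ and $M=I*M_0$, where $L_0$ and $M_0$ are the images of $L$ and $M$ in $G\times(P/D)$ and $(P/D)\times K$. By (b), $\tilde L\cdot\tilde M$ is a multiple of $\tilde L_0\cdot I^\circ\cdot I\cdot\tilde M_0$, and $I^\circ\cdot I=0$.
\end{proof}

\begin{nothing}\label{noth Z}{\bf Cyclic Sylow subgroups.}\;
Let $P$ be a group whose Sylow subgroups are cyclic, a property inherited by subgroups and quotients. Then $[P,P]$ and $P/[P,P]$ are cyclic of coprime orders, cf.~\cite[Satz~IV.2.11]{Hup}. We denote by $r(P)$ the number of prime divisors of $|[P,P]|$. Let $B,C\trianglelefteq P$ and $X\le P$.

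\smallskip
(a)\, Since $[P,P]$ is a Hall subgroup, $r(P/B)$ is the number of primes that divide both $|[P,P]|$ and $[P:B]$.

\smallskip
(b)\, Let $S$ be a Sylow $p$-subgroup of $P$ containing one of $X$. Then $B\cap S$ is a Sylow $p$-subgroup of $B$, and $(X\cap S)(B\cap S)$ is one of $XB$. As the subgroups of $S$ form a chain, we see that $XB=P$ if and only if $[P:X]$ and $[P:B]$ are coprime. For the same reason, $[P:B\cap C]$ is the least common multiple, and $[P:BC]$ is the greatest common divisor, of $[P:B]$ and $[P:C]$.
\end{nothing}

\begin{lemma}\label{lem m Z}
Let $P$ have cyclic Sylow subgroups, and let $D\trianglelefteq P$. Then $m_{P,D}=0$ if $r(P/D)<r(P)$, and otherwise
\begin{equation*}
  m_{P,D}=\frac{\varphi(|P|)}{|D|\,\varphi([P:D])}\,.
\end{equation*}
\end{lemma}

\begin{proof}
By \ref{noth m}(a) we may assume that $D$ is minimal normal, and hence of prime order $p$. If $p$ divides $[P:D]$ then $D$ has no complement, $m_{P,D}=1$, and $r(P/D)=r(P)$. Otherwise $D$ is a Sylow subgroup, and its complements form one conjugacy class. If $D$ is central then $P=D\times X$ for the unique complement $X$, so that $m_{P,D}=1-1/p$ and $r(P/D)=r(P)$. If $D$ is not central then it has $p$ complements and lies in $[P,P]$, so that $m_{P,D}=0$ and $r(P/D)<r(P)$.
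\end{proof}

\begin{notation}\label{not hat}
Let $\scrD$ be a finite set of groups with cyclic Sylow subgroups, and assume that $|G|$ and $\varphi(|G|)$ are units in $R$ for all $G\in\scrD$. We consider the algebra $\At^\scrD_R:=\bigoplus_{G,H\in\scrD}R\scrS_{G\times H}$, in which products with different middle groups are zero. For $G,H\in\scrD$ and $L\le G\times H$ we set
\begin{equation*}
  \hat L:=\frac{|H|\,\varphi(s(L))}{\varphi(|p_2(L)|)}\,\tilde L\quad\text{and}\quad
  \deg(L):=r(p_1(L))+r(p_2(L))-2\,r\bigl(p_1(L)/k_1(L)\bigr)\ge0\,.
\end{equation*}
These subgroups $L$ are the morphisms of the category $\Ct$ of \cite[Definition~5.16]{BD2}. Its objects are the pairs $(G,P)$ with $P\le G\in\scrD$, the group $L$ is a morphism from $(H,p_2(L))$ to $(G,p_1(L))$, and the composition is $*$. It is an inverse category, the inverse of $L$ being $L^\circ$, cf.~\cite[Proposition~5.17]{BD2}.
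\end{notation}

If the groups in $\scrD$ are cyclic then all degrees are $0$, and the next theorem becomes \cite[Theorem~8.11]{BD2}.

\begin{theorem}\label{thm graded}
Let $\scrD$ and $R$ be as in \ref{not hat}.

\smallskip
{\rm (a)}\, One has $\deg(L*M)\le\deg(L)+\deg(M)$ for composable morphisms $L$ and $M$ of $\Ct$. The elements $\hat L$ form an $R$-basis of $\At_R^\scrD$, and
\begin{equation*}
  \hat L\cdot\hat M=\begin{cases}\widehat{L*M}&\text{if $L$, $M$ are composable and $\deg(L*M)=\deg(L)+\deg(M)$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation*}
Thus $\At_R^\scrD$ is the graded algebra associated with the filtration of $R\Ct$ by degree.

\smallskip
{\rm (b)}\, The component of degree $0$ is isomorphic to $\prod_Q\Mat_{n(Q)}(R\Aut(Q))$. Here $Q$ runs through the isomorphism types of groups with $n(Q)>0$, where $n(Q)$ is the number of triples $B\trianglelefteq P\le G\in\scrD$ with $P/B\cong Q$ and $r(P)=r(Q)$.
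\end{theorem}

\begin{proof}
(a) Let $L\le G\times H$ and $M\le H\times K$ be composable, and let $P$ and $D$ be as in Lemma~\ref{lem tilde}. By \ref{noth Z}(b) and \ref{noth subgroups}(b), the numbers $[P:D]$ and $s(L*M)$ are the least common multiple and the greatest common divisor of $s(L)$ and $s(M)$. Together with \ref{noth Z}(a), this gives
\begin{gather*}
  \varphi([P:D])\,\varphi(s(L*M))=\varphi(s(L))\,\varphi(s(M))\,,\\
  \deg(L)+\deg(M)-\deg(L*M)=2\bigl(r(P)-r(P/D)\bigr)\ge0\,.
\end{gather*}
Moreover, if $[P:X]$ is coprime to $s(L)$ and to $s(M)$ then it is coprime to $[P:D]$. So Lemma~\ref{lem tilde}(b) applies. By Lemma~\ref{lem m Z}, the product $\tilde L\cdot\tilde M$ is zero unless the degrees add up, in which case
\begin{equation*}
  \tilde L\cdot\tilde M=\frac{\varphi(|P|)}{|H|\,\varphi([P:D])}\,\widetilde{L*M}
  =\frac{\varphi(|P|)\,\varphi(s(L*M))}{|H|\,\varphi(s(L))\,\varphi(s(M))}\,\widetilde{L*M}\,.
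\end{equation*}
This is equivalent to $\hat L\cdot\hat M=\widehat{L*M}$.

\smallskip
(b) By (a), the morphisms of degree $0$ form a subcategory, whose algebra is the component of degree $0$. It is closed under $L\mapsto L^\circ$, so it is an inverse category. By a theorem of Linckelmann, cf.~\cite[Theorem~5.13]{BD2}, the algebra of a finite inverse category is the product of the algebras $\Mat_{n(e)}(R\Gamma_e)$. Here $e$ runs through the equivalence classes of idempotent morphisms, $n(e)$ is the size of the class, and $\Gamma_e$ is the maximal subgroup with identity $e$. By \cite[Proposition~5.17]{BD2}, the idempotents of $\Ct$ correspond to the triples $B\trianglelefteq P\le G$, they are classified by the isomorphism type of $P/B$, and $\Gamma_e\cong\Aut(P/B)$. Such an idempotent has degree $0$ if and only if $r(P)=r(P/B)$. All morphisms that realize an equivalence between two idempotents of degree $0$ have degree $0$ as well, and the assertion follows.
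\end{proof}

For the rest of the paper we take $R=\QQ$ and $\At=\QQ\scrS_{G\times G}$. By a {\it positive grading} of a finite-dimensional algebra we mean a grading by the non-negative integers whose component of degree $0$ is semisimple. The radical is then the sum of the components of positive degree.

\begin{corollary}\label{cor Loewy}
If $G$ has cyclic Sylow subgroups then $\At$ and $\QQ B(G,G)$ have positive gradings, and both have Loewy length $2r(G)+1$.
\end{corollary}

\begin{proof}
The grading of $\At$ from Theorem~\ref{thm graded} is positive, and $\et$ has degree $0$. So $\et\At\et$ is positively graded as well. Set $r:=r(G)$. All degrees are at most $2r$, which gives the upper bound.

Let $G_0$ be a complement of $[G,G]$, and let $G_i$ be the product of $G_0$ and the first $i$ of the $r$ non-trivial Sylow subgroups of $[G,G]$. There are surjections $\pi_i\colon G_i\to G_{i-1}$, and $r(G_i)=i$. The groups $L_i:=\{(\pi_i(x),x)\mid x\in G_i\}$ have degree $1$, and $L_r^\circ*\dots*L_1^\circ*L_1*\dots*L_r$ has degree $2r$. So the product of the corresponding $2r$ basis elements is non-zero. Since all structure constants in Theorem~\ref{thm graded}(a) are $0$ or $1$, it remains non-zero when each factor is replaced by the sum of its $G\times G$-conjugates. These sums lie in the radical of $\et\At\et$.
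\end{proof}

The class of groups in Theorem~\ref{thm graded} cannot be enlarged, whatever basis and twisting one chooses.

\begin{theorem}\label{thm converse}
For a group $G$ the following are equivalent:

\smallskip
{\rm (i)}\, all Sylow subgroups of $G$ are cyclic;

\smallskip
{\rm (ii)}\, $\tilde L\cdot\tilde M\in\QQ\,\widetilde{L*M}$ for all $L,M\le G\times G$;

\smallskip
{\rm (iii)}\, $\At$ has a basis $(x_L)_{L\le G\times G}$ such that $x_{\Delta(P)}\in\QQ\,\iota_P$ for all $P\le G$, such that $x_L\cdot x_M\in\QQ\,x_{L*M}$ if $p_2(L)=p_1(M)$, and such that $x_L\cdot x_M=0$ otherwise.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm graded}, (i) implies (ii), and clearly (ii) implies (iii). Assume that (iii) holds and that $G$ has a non-cyclic $p$-subgroup $P$. Let $C\le G$ have order $p$, and set $T:=C\times C$. The subdirect subgroups of $C\times C$ are $T$ and the groups $\Delta_\alpha(C)$, $\alpha\in\Aut(C)$. For $U\le G$ let $I_U:=\iota_C\At\iota_U\At\iota_C$. Condition~(iii) implies $x_L\in\iota_{p_1(L)}\At\iota_{p_2(L)}$, so that $I_U$ is spanned by some of the elements $x_T$ and $x_{\Delta_\alpha(C)}$.

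By Lemma~\ref{lem tilde}(b) we have $I_1=\QQ\tilde T$, and by Example~\ref{ex constants}(a) we have $I_P\subseteq\QQ T$. Choose a surjection $(\phi,\psi)\colon P\to T$, and let $L:=\{(\phi(x),x)\mid x\in P\}$ and $M:=\{(x,\psi(x))\mid x\in P\}$. Then $(L,M,T)$ is a triangle with $W\cong P$. For $A=\FF_p$ one has $V_0\le V_1=V_2$ and $v_0=2$, so $a^{L,M}_T\neq0$ by Theorem~\ref{thm support}. Thus $I_P=\QQ T\neq I_1$.

It follows that one of $T$ and $\tilde T$ is a multiple of some $x_{\Delta_\alpha(C)}$, and hence that its $(p-1)$-st power lies in $\QQ\iota_C$. But, by Example~\ref{ex constants}(a) and Lemma~\ref{lem tilde}(b), the square of each of $T$ and $\tilde T$ is a non-zero multiple of that element. This is a contradiction.
\end{proof}

\section{A double Burnside algebra without a positive grading}\label{sec no grading}

Throughout this section, $G:=\Dih_6\times\Dih_{10}\times\Dih_{14}$, where $\Dih_n$ is the dihedral group of order $n$. We show that even the existence of the grading in Corollary~\ref{cor Loewy} does not extend to all groups.

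\smallskip
We will use the following standard fact. Let $f_1,\dots,f_n$ be orthogonal idempotents with sum $1$ in a positively graded algebra $\Gamma$, and let $f_i^0$ be their components of degree $0$. Then the unit $\sum_if_i^0f_i$ conjugates each $f_i$ to $f_i^0$. So, after changing the grading by an inner automorphism, any given orthogonal idempotents have degree $0$. In particular, $f\Gamma f$ has a positive grading for every idempotent $f$.

\begin{notation}\label{not Lambda}
Write the $i$-th factor of $G$ as $O_i\rtimes Z_i$ with $|Z_i|=2$. Let $Q:=Z_1\times Z_2\times Z_3$, let $\pi\colon G\to Q$ be the projection, and let $P_i:=O_jO_kQ$ for $\{i,j,k\}=\{1,2,3\}$. The algebra $\Lambda:=\iota_Q\At\iota_Q$ has the basis $\tilde L$, with $L$ subdirect in $Q\times Q$. For $Z\le Q$ let $T_Z:=\{(x,y)\in Q\times Q\mid xZ=yZ\}$, and let $\Lambda_i$ be the span of those basis elements $\tilde L$ with $L\le T_{Z_i}$.
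\end{notation}

\begin{lemma}\label{lem Lambda}
{\rm (a)}\, Each $\Lambda_i$ is a unitary subalgebra of $\Lambda$, isomorphic to $\QQ^5$.

\smallskip
{\rm (b)}\, The algebra $\Lambda$ is generated by $\Lambda_1$, $\Lambda_2$ and $\Lambda_3$.

\smallskip
{\rm (c)}\, The center of $\Lambda$ contains a non-zero nilpotent element.
\end{lemma}

\begin{proof}
By \ref{noth m}, $m_{Q,Z}$ equals $-1$ if $|Z|=2$, and $0$ if $|Z|\ge4$. By Lemma~\ref{lem tilde}(b), the elements $|G|\Delta_\alpha(Q)$ form a group of units of $\Lambda$, isomorphic to $\Aut(Q)=\GL_3(2)$, which permutes the basis $\tilde L$ from both sides.

\smallskip
(a) Set $T:=T_{Z_i}$. The subdirect subgroups of $Q\times Q$ contained in $T$ are $T$ and the groups $\Delta_\alpha(Q)$, where $\alpha$ induces the identity on $Q/Z_i$. These $\alpha$ form an elementary abelian group of order $4$, and the corresponding units fix $\tilde T$ from both sides. Moreover, $\tilde T\cdot\tilde T=-\frac2{|G|}\tilde T$ by Lemma~\ref{lem tilde}(b). So $\Lambda_i$ is a commutative algebra of dimension $5$ that is spanned by idempotents.

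\smallskip
(b) The automorphisms in (a) include all elementary matrices. Hence the subalgebra $\Lambda'$ generated by the $\Lambda_i$ contains all $\Delta_\alpha(Q)$, and all $\tilde T_Z$ with $|Z|=2$. We prove $\tilde L\in\Lambda'$ by induction on $|L|$, and may assume that $k_2(L)$ has a subgroup $Z$ of order $2$. Let $L_1$ be the kernel of a homomorphism $L\to\FF_2$ that is non-trivial on both $k_1(L)\times1$ and $1\times Z$. Then $L_1$ is subdirect, $k_2(L_1)\cap Z=1$, and $L_1*T_Z=L$. For $(g,k)\in L$ there is only one $h$ with $(g,h)\in L_1$ and $(h,k)\in T_Z$, and every $h\in Q$ arises in this way. So $L_1*\Delta(X)*T_Z<L$ for $X<Q$. By Lemma~\ref{lem tilde}(a), $|G|\tilde L_1\cdot\tilde T_Z-\tilde L$ is a linear combination of basis elements $\tilde L'$ with $L'<L$. Thus $\tilde L\in\Lambda'$.

\smallskip
(c) Let $n:=\widetilde{Q\times Q}$. By Lemma~\ref{lem tilde}(b), both $\tilde L\cdot n$ and $n\cdot\tilde L$ are equal to $\frac{|Z|}{|G|}m_{Q,Z}\,n$, where $Z\le Q$ has order $|k_1(L)|=|k_2(L)|$. So $n$ is central, and $n\cdot n=0$.
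\end{proof}

For $P\in\{G,P_1,P_2,P_3\}$ we set $I_P:=\{(x,\pi(x))\mid x\in P\}$, $u_P:=|G|I_P$ and $\Omega_P:=\iota_P\At\iota_Q$.

\begin{lemma}\label{lem modules}
The right $\Lambda$-module $\Omega_P$ is free with basis $u_P$, and $(\iota_G\At\iota_{P_i})\cdot u_{P_i}=u_G\cdot\Lambda_i$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Every subdirect subgroup of $P\times Q$ contains $(P\cap\ker\pi)\times1$. So it equals $I_P*L_0$ for a unique subdirect subgroup $L_0$ of $Q\times Q$, and $u_P\cdot\tilde L_0=\widetilde{I_P*L_0}$ by Lemma~\ref{lem tilde}(b). This proves the first assertion.

Let $L$ be subdirect in $G\times P_i$, and let $D:=k_2(L)\cap O_jO_k$. If $D\neq1$ then, say, $O_j\le D$. Since $O_j$ has $|O_j|$ complements in $P_i$, we get $m_{P_i,D}=0$, and $\tilde L\cdot u_{P_i}=0$ by Lemma~\ref{lem tilde}(c).

If $D=1$ then $k_2(L)$ is a $2$-group that centralizes $O_jO_k$, so $k_2(L)\le Z_i$. The only common supplement of $Z_i$ and $O_jO_k$ in $P_i$ is $P_i$ itself. Hence Lemma~\ref{lem tilde}(a) gives
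\begin{equation*}
  \tilde L\cdot u_{P_i}=\widetilde{L*I_{P_i}}=u_G\cdot\tilde L_0\,,\quad\text{where } L_0:=(\pi\times\pi)(L)\,.
\end{equation*}
The isomorphism $P_i/k_2(L)\to G/k_1(L)$ induced by $L$ matches the images of $O_j$, which are non-trivial normal Sylow subgroups. So, for $(g,h)\in L$, the element $g$ inverts $O_j$ if and only if $h$ does. The same holds for $O_k$, and therefore $L_0\le T_{Z_i}$. Conversely, every subdirect $L_0\le T_{Z_i}$ arises in this way: let $L$ consist of all $(g,h)\in G\times P_i$ such that $(\pi(g),\pi(h))\in L_0$ and such that $g$ and $h$ have the same $j$-th and $k$-th components.
\end{proof}

\begin{theorem}\label{thm no grading}
For $G=\Dih_6\times\Dih_{10}\times\Dih_{14}$, the algebra $\QQ B(G,G)$ has no positive grading. Consequently, it is not isomorphic to $f\Gamma f$ for any idempotent $f$ of a positively graded algebra $\Gamma$. In particular, $\At$ has no positive grading.
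\end{theorem}

\begin{proof}
For $g\in G$ set $\gamma_g:=|G|\zeta(\Delta_g(G))$. By (\ref{eqn zeta}) we have $\gamma_g\cdot\gamma_h=\gamma_{gh}$, and $\gamma_g\cdot L\cdot\gamma_h^{-1}$ is the conjugate of $L$ by $(g,h)$. Moreover, $\et=\frac1{|G|}\sum_g\gamma_g$. Let $P$ and $U$ run through the five groups $Q$, $P_1$, $P_2$, $P_3$ and $G$, which are self-normalizing and pairwise non-conjugate. The elements $\varepsilon_P:=\frac1{|P|}\sum_{g\in P}\gamma_g\iota_P$ are orthogonal idempotents, and $\iota_U\et\iota_P$ equals $\varepsilon_P/[G:P]$ if $U=P$, and $0$ otherwise. Thus $\varepsilon:=\sum_P\varepsilon_P$ has the form $b\et c$ with $b,c\in\At$. It follows that $f:=\et c\varepsilon b\et$ is an idempotent of $\et\At\et$, and that $x\mapsto\et cxb\et$ is an algebra isomorphism $\varepsilon\At\varepsilon\to f\At f$.

Suppose that $\QQ B(G,G)\cong\et\At\et$ has a positive grading. Then $\varepsilon\At\varepsilon$ has one in which all $\varepsilon_P$ have degree $0$. Since $Q$ is abelian, we have $\varepsilon_Q=\iota_Q$ and $\varepsilon_P\cdot u_P=u_P$. So $\Lambda$ is positively graded, and each $\Omega_P=\varepsilon_P\At\varepsilon_Q$ is a graded right $\Lambda$-module. Therefore $\End_\Lambda(\Omega_G)$ is a $\ZZ$-graded algebra, and $\Hom_\Lambda(\Omega_{P_i},\Omega_G)$ is a graded left module over it.

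Using the bases $u_G$ and $u_{P_i}$, we identify both of these with $\Lambda$, without regard to the gradings. Left multiplication maps $\varepsilon_G\At\varepsilon_{P_i}$ onto a graded subspace of $\Hom_\Lambda(\Omega_{P_i},\Omega_G)$, which is $\Lambda_i$ by Lemma~\ref{lem modules}. The stabilizer $\{x\mid x\Lambda_i\subseteq\Lambda_i\}$ of this subspace is a graded subalgebra of $\End_\Lambda(\Omega_G)$, and it equals $\Lambda_i$. Homogeneous elements of non-zero degree are nilpotent. Hence, by Lemma~\ref{lem Lambda}(a) and (b), the algebra $\End_\Lambda(\Omega_G)$ is concentrated in degree $0$.

On the other hand, the center of the positively graded algebra $\Lambda$ is a graded subalgebra, and it meets the radical non-trivially by Lemma~\ref{lem Lambda}(c). So it contains a non-zero homogeneous element of positive degree. Right multiplication by this element is a non-zero endomorphism of positive degree of the free module $\Omega_G$. This contradiction completes the proof.
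\end{proof}

\end{document}
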